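\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{{\bf R}}
\newcommand{\ab}{\bar\alpha}

\begin{document}

\title{\Large\bf H\"older Continuity of Martin Kernels and Integral Representation for Symmetric Stable Processes in Arbitrary Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Martin kernel of the rotationally invariant $\alpha$-stable process is known to be continuous up to the boundary of any open set, and H\"older continuous when the set is Lipschitz or fat. We show that it is H\"older continuous in every bounded open set, with an exponent and a constant that do not depend on the set. The best exponent is comparable to $2-\alpha$, is at least $1-\alpha$, and is always less than $1$. An integrated form of the estimate holds for every symmetric stable process whose spectral density is positive almost everywhere and lies in $L^p$ for some $p>1$. For these processes we determine the Martin boundary and prove a unique integral representation of positive harmonic functions, without using a Harnack inequality. We also show that, for the stable process with independent coordinates, the Martin boundary of a polygon can differ from its Euclidean boundary.
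\end{abstract}

\section{Introduction}

A positive harmonic function of a Markov process killed on leaving an open set $D$ is a mixture of limits of ratios of Green functions. To use this fact one has to know what the limits are and how they depend on the boundary point. For the rotationally invariant $\alpha$-stable process and a bounded Lipschitz domain, Chen and Song \cite{CS} and Bogdan \cite{B2} identified the Martin boundary with $\partial D$. Their proofs rest on the boundary Harnack principle of \cite{B1}, which also gives H\"older continuity of the ratios \cite[Lemma 3.3]{CS}.

This work has been extended in several directions. Song and Wu \cite{SW} treated $\kappa$-fat sets. Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} treated arbitrary open sets. They proved that the ratios converge, uniformly in the set but with no stated rate, and that the minimal Martin boundary consists of the accessible points. Juszczyszyn and Kwa\'snicki \cite{JK} and Kim, Song and Vondra\v cek \cite{KSV} obtained such limits for other jump processes. Among stable processes, the theorem of \cite{JK} covers those with a continuous positive spectral density. Cao and Chen \cite{CC} proved that the ratios are uniformly bounded for many nonlocal operators with comparable jump kernels.

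The H\"older estimates known to us all restrict the geometry of $D$. For instance, Ros-Oton and Serra \cite{RS} allow measurable kernels in Lipschitz domains, and Grube and Ros-Oton \cite{GR} allow general symmetric L\'evy measures of order $\alpha$ in $C^1$ domains satisfying a Dini-type condition.

In this paper we remove the geometric restriction and enlarge the class of processes. We assume only that the spectral density is positive almost everywhere and belongs to $L^p$ for some $p>1$. It may be discontinuous, unbounded, and not bounded away from zero. Anisotropic stable processes need not satisfy Harnack's inequality \cite{BS,BC}, and we do not use it. We prove that, for every bounded open set $D$ and every $1$-Lipschitz function $f$,
\[
\left|\frac{G_Df(y)}{G_D1(y)}-\frac{G_Df(y')}{G_D1(y')}\right|
\le C(\operatorname{diam}D)^{1-\gamma}|y-y'|^\gamma,\qquad y,y'\in D.
\]
Here $\gamma=c(2-\alpha)$, and $c,C$ depend neither on $D$ nor on $\alpha$, as long as $\alpha$ stays away from $0$. It follows that each boundary point carries exactly one Martin kernel, that the minimal Martin boundary is the set of accessible points, and that positive harmonic functions have a unique integral representation. The whole Martin boundary equals $\partial D$ for every Lipschitz domain, and for every bounded open set if the density is bounded above and below.

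For the rotationally invariant process we obtain a pointwise, scale invariant H\"older estimate for the ratio of any two positive harmonic functions, and in particular for the Martin kernel. The supremum $\gamma^*(n,\alpha)$ of the exponents valid in all open sets satisfies
\[
\max\{1-\alpha,\ c_n(2-\alpha)\}\le\gamma^*(n,\alpha)\le 2-\alpha,
\qquad \gamma^*(n,\alpha)<1 .
\]
Thus its order is determined for all $\alpha$, it tends to $1$ as $\alpha\to0$, and the Lipschitz estimate is false for every $\alpha$. We do not find its exact value. One would also like to identify the Martin boundary of a Lipschitz domain with $\partial D$ for \emph{every} nondegenerate symmetric stable process. We show that this is impossible, although we do not characterize the spectral measures for which it can be done.

The use of tail integrals, and the comparison of harmonic functions with the mean exit time, come from \cite{B1,BKK}. The expression of a boundary limit as a limit of ratios of tail integrals appears in \cite{JK}. What we add is to measure the oscillation of a ratio of solutions \emph{together with} the ratio of their tails. This joint oscillation contracts at every scale, whether $D$ is thick or thin there. An energy estimate takes the place of smoothness of the jump kernel.

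Section 2 contains definitions and two local estimates. The H\"older estimate and the description of the Martin boundary are in Section 3, and the integral representations are in Section 4. Section 5 deals with the rotationally invariant process, and Section 6 gives the counterexample.

We write $B_r=B(0,r)$ and $w^\pm=\max\{\pm w,0\}$. The constants $c,C$ are positive and may change from line to line. A subscript indicates an additional dependence.

\section{Definitions and Preliminaries}

Let $n\ge2$, $0<\alpha<2$ and $\ab=2-\alpha$. Let $X$ be the symmetric $\alpha$-stable process in $\RR^n$ with L\'evy density
\[
j(y)=\ab\,a(y/|y|)\,|y|^{-n-\alpha}.
\]
The factor $\ab$ is only a linear change of time. In Sections 2--5 we assume that
\[
a\ \text{is even},\qquad a>0\ \text{a.e.},\qquad a\in L^p(S^{n-1})\ \text{for some }p\in(1,2].
\]
Fix $\alpha_0\in(0,1]$ with $\alpha_0\le\alpha$, and put $q=p/(p-1)$ and $\theta=\alpha_0/q$. \emph{In Sections 2--4, unsubscripted constants depend only on $n,p,a,\alpha_0$.}

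Let $L$, $P_t$ and $p_t$ be the generator, semigroup and transition density of $X$. The characteristic exponent is
\[
\psi(\xi)=\ab\int_0^\infty(1-\cos t)t^{-1-\alpha}dt\int_{S^{n-1}}|\xi\cdot e|^\alpha a(e)\,de .
\]
Hence $c|\xi|^\alpha\le\psi(\xi)\le C|\xi|^\alpha$ and $p_t\le Ct^{-n/\alpha}$. Direct integration gives
\begin{equation}\label{basic}
\|L\varphi\|_\infty\le C\|\varphi\|_{C^2},\qquad
\|j1_{B_{1/4}^c}\|_1+\|j1_{B_{1/4}^c}\|_p\le C\ab .
\end{equation}

For a bounded open set $U$, let $\tau_U=\inf\{t\ge0:X_t\notin U\}$ and let $P^U_t$ be the killed semigroup. Put
\[
G_Uf(x)=E_x\int_0^{\tau_U}f(X_t)\,dt,\qquad s_U=G_U1 .
\]
The function $s_U$ is bounded, positive in $U$, and zero off $U$. The operator $G_U$ has a symmetric kernel $G_U(x,y)\in[0,\infty]$. Dynkin's formula, applied to a cutoff function, gives
\begin{equation}\label{escape}
P_x(X_S\notin B_r)\le Cr^{-\alpha}E_xS,\qquad x\in B_{2r/3},
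\end{equation}
for every stopping time $S\le\tau_{B_r}$.

From now on $D$ is a nonempty bounded open set and $s=s_D$.

\begin{defn}
A bounded Borel function $w$ vanishing off $D$ is a \emph{solution in a ball $B$}, with bounded \emph{source} $f$, if
\[
w(x)=E_x[w(X_{\tau_{D\cap B}})]+G_{D\cap B}f(x),\qquad x\in D\cap B .
\]
Its \emph{tail} at radius $r$ is
\[
T_rw(x)=f(x)+\int_{|y|\ge r}w(y)j(y-x)\,dy,\qquad x\in B\cap B_r .
\]
When $B_{4r}\subset B$, we put
\[
Y_w(r)=\ab r^{-\alpha}\sup_{B_{4r}}|w|+\sup_{B_{3r}}|T_{4r}w| .
\]
\end{defn}

The origin is an arbitrary point of $\RR^n$. For bounded $f$, the function $G_Df$ is a solution with source $f$ in every ball. The quantities $T$ and $Y$ are invariant when $D,w,f$ and the radii are replaced by $kD$, $k^\alpha w(\cdot/k)$, $f(\cdot/k)$ and $k$ times the radii.

Suppose $\rho<r$, $B_\rho\subset B$, and $S\le\tau_{D\cap B_\rho}$ is a stopping time. The strong Markov property and the L\'evy system formula give
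\begin{equation}\label{split}
w(x)=E_x[w(X_S);X_S\in B_r]+E_x\int_0^ST_rw(X_t)\,dt,\qquad x\in D\cap B_\rho .
\end{equation}
Combining this with \eqref{escape}, we get
\begin{equation}\label{upper}
|w|\le C\ab^{-1}Y_w(r)\,s_{D\cap B_r}\quad\text{on }B_{r/2}.
\end{equation}
Also, by \eqref{basic} and scaling,
\begin{equation}\label{double}
Y_w(r')\le C_KY_w(r)\quad\text{for }r/K\le r'\le r .
\end{equation}

\begin{lemma}\label{local}
Let $w$ be a solution in $B_{4r}$.

{\rm(i)} If $g=w^+1_{B_{4r}}$ or $g=w^-1_{B_{4r}}$, then $g\le P_tg+Ct\ab^{-1}Y_w(r)$ on $B_{2r}$ for all $t>0$.

{\rm(ii)} For $|x|\le r/4$,
\[
\left|\int_{r/2\le|y|<r}w(y)\big(j(y-x)-j(y)\big)\,dy\right|\le C(|x|/r)^\theta Y_w(r).
\]
\end{lemma}

\begin{proof}
By scaling, take $r=1$. Put $A=\ab^{-1}Y_w(1)$.

(i) Use \eqref{split} with the tail $T_4w$ and $S=t\wedge\tau_{D\cap B_3}$. It gives $g(x)\le E_xg(X_S)+2tA$ for $x\in D\cap B_2$. Since $g$ vanishes off $D$,
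\[
g(X_S)\le g(X_t)+A1_{\{X_S\notin B_3\}} .
\]
Now apply \eqref{escape}. For $x\notin D$ there is nothing to prove.

(ii) Take a smooth $\eta$ with $1_{B_{3/2}}\le\eta\le1_{B_2}$. By symmetry and (i),
\begin{align*}
\langle\eta g,\eta g-P_t(\eta g)\rangle
&=\langle\eta^2g,g-P_tg\rangle
+\frac12\iint g(x)g(y)(\eta(x)-\eta(y))^2p_t(x-y)\,dx\,dy\\
&\le CtA^2+A^2\langle\eta,\eta-P_t\eta\rangle\le CtA^2 .
\end{align*}
Dividing by $t$ and letting $t\to0$ gives $\int|\xi|^\alpha|\widehat{\eta g}(\xi)|^2d\xi\le CA^2$. By Plancherel's theorem,
\[
\|(\eta w)(\cdot+x)-\eta w\|_2^2\le CA^2|x|^\alpha .
\]
Let $w_1=w1_{B_1\setminus B_{1/2}}$. Interpolating with the bound $|\eta w|\le A$, we find
\[
\|w_1(\cdot+x)-w_1\|_q\le CA(|x|^{\alpha/q}+|x|^{1/q})\le CA|x|^\theta .
\]
The integral in (ii) equals $\int(w_1(y+x)-w_1(y))j(y)\,dy$, and this integrand vanishes on $B_{1/4}$. H\"older's inequality and \eqref{basic} bound the integral by $C\ab A|x|^\theta$.
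\end{proof}

We can sum (ii) over dyadic annuli. If $w$ is a solution in $B_{4R}$, $r=2^{-k}R$ and $|x|\le r/2$, then
\begin{equation}\label{sum}
|T_rw(x)-T_rw(0)|\le|T_Rw(x)-T_Rw(0)|+C\sum_{i=1}^k\Big(\frac{|x|}{2^ir}\Big)^\theta Y_w(2^ir).
\end{equation}
For $w=G_Df$ we may let $k\to\infty$ with $r$ fixed. The first term on the right then becomes $|f(x)-f(0)|$.

Since Green functions may be infinite off the diagonal, we use the distributional notion of harmonicity.

\begin{defn}
Let $h\ge0$ be integrable on $D$ and zero off $D$. We call $h$ \emph{superharmonic with respect to $X^D$}, and write $-Lh=\lambda$, if $\lambda\ge0$ is a Radon measure on $D$ and
\[
-\int hL\varphi\,dx=\int\varphi\,d\lambda\quad\text{for all }\varphi\in C_c^\infty(D).
\]
If $\lambda=0$, we call $h$ \emph{harmonic with respect to $X^D$}. Functions equal almost everywhere are identified.
\end{defn}

For constant $a$, this notion of harmonicity agrees with the mean value definition used in \cite{CS}; see \cite{BB}.

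\section{Martin Boundary}

We begin with estimates for the mean exit time. Put
\[
\Phi(r)=T_rs(0)=1+\int_{|y|\ge r}s(y)j(y)\,dy .
\]
This is a nonincreasing function of $r$.

\begin{lemma}\label{exit}
For all $r>0$ and $K\ge1$,
\begin{gather}
Y_s(r)\le C\Phi(r),\qquad \Phi(r/K)\le C_K\Phi(r),\label{e1}\\
|T_rs(x)-\Phi(r)|\le C(|x|/r)^\theta\Phi(r)\quad\text{for }|x|\le r/2,\label{e2}\\
s\le C\ab^{-1}\Phi(r)\,s_{D\cap B_r}\quad\text{on }B_{r/2}.\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
Let $Y^*(r)=\sup_{r'\ge r}Y_s(r')$, which is finite because $s$ is bounded. We claim that, for some constant $\delta\in(0,1)$,
\begin{equation}\label{claim}
Y_s(r)\le\tfrac12Y^*(r)+C\Phi(\delta r).
\end{equation}
By scaling, take $r=1$ and write $Y^*=Y^*(1)$. Let $K\ge8$ and $J=\ab\int_{B_K}s$. Note that $\ab\sup_{B_K}s\le K^2Y^*$.

Lemma \ref{local}(i), used with radius $2$, gives for $t\le1$
\[
\ab\sup_{B_4}s\le Ct^{-n/\alpha_0}J+CtY^* .
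\]
For $x\in B_3$, split $T_4s(x)$ at radius $K$. By \eqref{sum}, H\"older's inequality and \eqref{basic},
\begin{align*}
T_4s(x)&\le\Phi(K)+CK^{-\theta}Y^*+C\ab\|s\|_{L^q(B_K)}\\
&\le\Phi(K)+CK^{-\theta}Y^*+C(K^2Y^*)^{1/p}J^{1/q}.
\end{align*}
Fix $t$ small and $K$ large. Young's inequality then gives
\[
Y_s(1)\le\tfrac14Y^*+\Phi(K)+CJ .
\]
Let $E_\delta=\{y\in B_K:|y|<\delta\text{ or }a(y/|y|)<\delta\}$. On $B_K\setminus E_\delta$ we have $j\ge\ab\delta K^{-n-2}$, so
\[
J\le K^2Y^*|E_\delta|+\delta^{-1}K^{n+2}\Phi(\delta).
\]
Since $a>0$ a.e., $|E_\delta|\to0$ as $\delta\to0$. This proves \eqref{claim}.

Taking suprema in \eqref{claim} gives $Y^*(r)\le C\Phi(\delta r)$. By \eqref{double}, $Y_s(r)\le CY_s(r/\delta)\le C\Phi(r)$. The second half of \eqref{e1} follows from $\Phi(r/K)\le\Phi(r)+CK^2Y_s(r)$. Finally, \eqref{e2} follows from \eqref{sum}, and \eqref{e3} from \eqref{upper}.
\end{proof}

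The next lemma is the main step.

\begin{lemma}\label{core}
There is a constant $c$ such that the following holds with $\gamma=c(2-\alpha)$. Let $w$ be a solution in $B_{4R}$ such that
\begin{gather*}
|w|\le s\ \text{ on }B_{4R},\qquad |T_{4R}w|\le\Phi(R)\ \text{ on }B_{3R},\\
|T_Rw(x)-T_Rw(0)|\le(|x|/R)^\theta\Phi(R)\quad\text{for }|x|\le R/2 .
\end{gather*}
Then there is a number $\ell$ such that, for $0<r\le R$ and $x\in D\cap B_r$,
\[
\left|\frac{w(x)}{s(x)}-\ell\right|\le C(r/R)^\gamma,\qquad
\left|\frac{T_rw(0)}{\Phi(r)}-\ell\right|\le C(r/R)^\gamma .
\]
\end{lemma}

\begin{proof}
Take $R=1$ and put $Q(r)=T_rw(0)/\Phi(r)$. Let $I(r)$ be the smallest closed interval containing both $Q(r)$ and the values of $w/s$ on $D\cap B_r$. Let $\omega(r)$ be its length. The hypotheses give $I(1)\subset[-2,2]$.

For $r'<r$, the number $Q(r')$ is a weighted average of $Q(r)$ and of values of $w/s$ on $D\cap B_r$. Hence $I(r')\subset I(r)$. Choose $\ell\in\bigcap_rI(r)$ and set $\tilde w=w-\ell s$. Then
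\[
|\tilde w|\le\omega(r)s\ \text{ on }B_r,\qquad |T_r\tilde w(0)|\le\omega(r)\Phi(r).
\]
We must show that $\omega(r)\le Cr^\gamma$, and it suffices to consider $r=2^{-k}$.

Let $0<\gamma\le\theta/2$ and $r_0>0$. With maxima taken over dyadic $r\in[r_0,1]$, put
\[
\omega^*=\max_r\frac{\omega(r)}{r^\gamma},\qquad
Z^*=\max_r\frac{Y_{\tilde w}(r)}{r^\gamma\Phi(r)} .
\]
The constants in Steps 1 and 2 do not depend on $\gamma$ or $r_0$.

\emph{Step 1: the tail is nearly constant.} By \eqref{sum}, \eqref{e2} and the monotonicity of $\Phi$,
\begin{equation}\label{flat}
|T_r\tilde w(x)-T_r\tilde w(0)|\le C(1+Z^*)(|x|/r)^\theta r^\gamma\Phi(r),\qquad|x|\le r/2 .
\end{equation}
Let $K\ge8$ be a power of $2$. If $Kr\le1$, then \eqref{e1} and \eqref{flat} at radius $Kr$ give
\begin{align*}
Y_{\tilde w}(r)&\le\omega(Kr)Y_s(r)+\sup_{B_{3r}}|T_{Kr}\tilde w|\\
&\le C\big(K^\theta\omega^*+K^{-\theta/2}(1+Z^*)\big)r^\gamma\Phi(r).
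\end{align*}
If $Kr>1$, then \eqref{double} gives $Y_{\tilde w}(r)\le C_KY_{\tilde w}(1)\le C_Kr^\gamma\Phi(r)$. Fixing $K$ large, we obtain $Z^*\le C(1+\omega^*)$.

\emph{Step 2: contraction.} Fix a dyadic $r\in[r_0,1]$ and write $I(r)=[l,l+\omega]$. Replacing $w$ by $-w$ if necessary, assume $Q(r)\ge l+\omega/2$. The function $g=w-ls$ is nonnegative on $B_r$, and $T_rg(0)\ge\omega\Phi(r)/2$.

Let $N\ge2$ be a power of $2$. Since $g=\tilde w+(\ell-l)s$ and $|\ell-l|\le\omega^*r^\gamma$, Step 1 and \eqref{e2} give
\[
T_rg\ge\big(\omega/2-C_1N^{-\theta}(1+\omega^*)r^\gamma\big)\Phi(r)\quad\text{on }B_{r/N},
\]
where $C_1$ does not depend on $N$. So either
\begin{equation}\label{alt1}
\omega(r)\le4C_1N^{-\theta}(1+\omega^*)r^\gamma,
\end{equation}
or $T_rg\ge\omega\Phi(r)/4$ on $B_{r/N}$. In the second case, \eqref{split}, \eqref{e3} and \eqref{e1} yield
\[
g\ge\tfrac14\omega\Phi(r)\,s_{D\cap B_{r/N}}\ge c_N\ab\,\omega\,s\quad\text{on }B_{r/(2N)} .
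\]
Moreover, $T_{r/(2N)}g(0)\ge T_rg(0)\ge c_N\ab\,\omega\,\Phi(r/(2N))$. Therefore $I(r/(2N))$ lies in $[l+c_N\ab\omega,\,l+\omega]$, so that
\begin{equation}\label{alt2}
\omega(r/(2N))\le(1-c_N\ab)\,\omega(r).
\end{equation}

\emph{Step 3: choice of constants.} Fix $N$ with $8C_1N^{-\theta}\le1/2$. Then take $\gamma=c\ab\le\theta/2$, with $c$ so small that $(2N)^\gamma\le2$ and $(2N)^\gamma(1-c_N\ab)<1$. For dyadic $r>1/(2N)$ we have $\omega(r)r^{-\gamma}\le8$. For smaller $r$, apply \eqref{alt1} or \eqref{alt2} at radius $2Nr$. This gives
\[
\omega^*\le\max\big\{8,\ \tfrac12(1+\omega^*),\ (2N)^\gamma(1-c_N\ab)\,\omega^*\big\}.
\]
As $\omega^*$ is finite, $\omega^*\le8$. Now let $r_0\to0$.
\end{proof}

In the rest of this section, $\gamma$ is the exponent of Lemma \ref{core}. We write $j_z=j(\cdot-z)$ and $\Phi_z(r)=1+\int_{|y-z|\ge r}s\,j_z\,dy$.

\begin{thm}\label{holder}
Let $z\in\RR^n$ and $R>0$. Let $f$ be a Borel function with $|f|\le1$ and $|f(x)-f(z)|\le(|x-z|/R)^\theta$ for all $x$. Then the limit
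\begin{equation}\label{limit}
\ell=\lim_{r\to0}\frac1{\Phi_z(r)}\Big(f(z)+\int_{|y-z|\ge r}G_Df(y)\,j_z(y)\,dy\Big)
\end{equation}
exists, and $|G_Df/s-\ell|\le C(r/R)^\gamma$ on $D\cap B(z,r)$ for $0<r\le R$.
\end{thm}

\begin{proof}
Take $z=0$ and $w=G_Df$. Then $|w|\le s$, $|T_rw|\le T_rs$ and $Y_w\le Y_s\le C\Phi$. By \eqref{sum}, $w/C$ satisfies the hypotheses of Lemma \ref{core}.
\end{proof}

For $y\in D$, define the Martin kernel and an associated probability measure by
\[
M_D(x,y)=\frac{G_D(x,y)}{s(y)},\qquad m_y(dx)=M_D(x,y)\,dx .
\]
Thus $m_y(f)=G_Df(y)/s(y)$. Following Kunita and Watanabe \cite{KW}, we define the Martin compactification $D^*$ through test functions. It is the closure of $\{m_y:y\in D\}$ in the vague topology of Radon measures on $D$.

As in \cite{BKK}, a point $z\in\partial D$ is called \emph{accessible} if $\Phi_z(0+)=\infty$. Let $\partial_aD$ be the set of accessible points. We also put $K_D(x,z)=\int_DG_D(x,y)j_z(y)\,dy$. Let $W_1$ be the Kantorovich distance, so that $W_1(m,m')$ is the supremum of $m(f)-m'(f)$ over all $1$-Lipschitz $f$.

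\begin{thm}\label{kernel}
The map $y\mapsto m_y$ extends to a map from $\overline D$ into the probability measures on $\overline D$, with
\begin{equation}\label{w1}
W_1(m_y,m_{y'})\le C(\operatorname{diam}D)^{1-\gamma}|y-y'|^\gamma .
\end{equation}
For $z\in\partial D$ we have $m_z=\kappa(z)\delta_z+M_D(x,z)\,dx$, where $\kappa(z)\ge0$, $M_D(\cdot,z)\in L^1(D)$, and
\begin{equation}\label{tv}
\int_{D\setminus B(z,R)}|M_D(x,y)-M_D(x,z)|\,dx\le C(|y-z|/R)^\gamma,\qquad y\in D,\ R>0 .
\end{equation}
If $z$ is inaccessible, then $\kappa(z)=1/\Phi_z(0+)>0$ and $M_D(\cdot,z)=\kappa(z)K_D(\cdot,z)$. Finally, $m_y(\varphi)>0$ for all $y\in\overline D$ and every nonzero $\varphi\in C_c(D)$ with $\varphi\ge0$.
\end{thm}

\begin{proof}
Let $d=\operatorname{diam}D$, let $y\in D$, and let $f$ be $1$-Lipschitz. Apply Theorem \ref{holder} with $z=y$ and $R=d$ to $(f-f(y))/d$, truncated at $\pm1$. This gives \eqref{w1} on $D$. The extension to $\overline D$ follows by completeness.

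Next let $z\in\partial D$. Apply Theorem \ref{holder} to all Borel $f$ with $|f|\le1$ that vanish in $B(z,R)$. We see that $M_D(\cdot,y)$ is Cauchy in $L^1(D\setminus B(z,R))$ as $y\to z$, at the rate stated in \eqref{tv}. This gives \eqref{tv} and the form of $m_z$. The formulas for inaccessible $z$ follow from \eqref{limit} by dominated convergence.

For the last assertion, take $y=0$ and $u=G_D\varphi$. Then $u>0$ on the open set $\{\varphi>0\}$. Since $j>0$ a.e., $T_ru(0)>0$ for small $r$. By \eqref{sum}, $T_ru$ is continuous at $0$. Now \eqref{split} and \eqref{e3} show that $u/s$ is bounded below by a positive number near $0$ in $D$.
\end{proof}

The last assertion shows that the choice of normalization is immaterial. Using $G_D\varphi$ in place of $s$ multiplies the kernels by a positive continuous function on $\overline D$.

To decide which kernels are harmonic, we use the classical approximation by potentials (cf.\ \cite{KW}). For $h\in L^1(D)$ put
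\[
\mu_t^h(dy)=t^{-1}s(y)\,(h-P_t^Dh)(y)\,dy .
\]

\begin{lemma}\label{exist}
Let $h$ be superharmonic with respect to $X^D$, with $-Lh=\lambda$. Then $\mu^h_t\ge0$, its mass is at most $\int h$, and its mass tends to $\int h$ as $t\to0$. There is a finite measure $\mu$ on $\{z\in\partial D:\kappa(z)=0\}$ such that
\[
h=G_D\lambda+\int M_D(\cdot,z)\,\mu(dz)\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Let $U$ be open with $\overline U\subset D$. The mollifications $h_\epsilon$ of $h$ are nonnegative and satisfy $Lh_\epsilon\le0$ in $U$ for small $\epsilon$. By Dynkin's formula, $h_\epsilon\ge P_t^Uh_\epsilon$. Letting $\epsilon\to0$ and then $U\uparrow D$, we get $h\ge P^D_th$ a.e.

For $f\in C(\overline D)$, symmetry gives
\[
\int m_y(f)\,\mu_t^h(dy)=\int_Dh\cdot\frac1t\int_0^tP_u^Df\,du\,dx\longrightarrow\int_Dhf\,dx\qquad(t\to0).
\]
The choice $f=1$ gives the statements about mass. Let $\mu'$ be a weak limit point of $\mu_t^h$ on $\overline D$. Since $y\mapsto m_y(f)$ is continuous,
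\[
h\,dx=\int m_y\,\mu'(dy)
\]
as measures on $\overline D$. The left side does not charge $\partial D$, so $\kappa=0$ holds $\mu'$-a.e.\ on $\partial D$.

For $\varphi\in C_c^\infty(D)$ we have $G_D(-L\varphi)=\varphi$. Hence
\begin{equation}\label{test}
m_y(-L\varphi)=\varphi(y)/s(y)\quad(y\in D),\qquad m_z(L\varphi)=0\quad(z\in\partial D).
\end{equation}
Testing against $-L\varphi$ shows that $\mu'=s\lambda$ on $D$. Take $\mu$ to be the restriction of $\mu'$ to $\partial D$.
\end{proof}

\begin{lemma}\label{access}
If $z$ is accessible, then $\kappa(z)=0$ and $h=M_D(\cdot,z)$ is harmonic with respect to $X^D$. Moreover, $\mu_t^h\to\delta_z$ weakly on $\overline D$ as $t\to0$.
\end{lemma}

\begin{proof}
For every $z\in\partial D$, \eqref{test} says that
\begin{equation}\label{LM}
-LM_D(\cdot,z)=\kappa(z)j_z\quad\text{in }D .
\end{equation}
By Lemma \ref{exist}, $M_D(\cdot,z)\ge\kappa(z)G_Dj_z$. Integrating over $D$ gives $1\ge\kappa(z)\int sj_z$. So if $z$ is accessible, then $\kappa(z)=0$, $h$ is harmonic, and $\int h=1$. Together with \eqref{tv}, this implies that $M_D(\cdot,y)\to h$ in $L^1(D)$ as $y\to z$.

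Let $\chi\in C_b^2(\RR^n)$ be nonnegative and vanish near $z$. If $y\in D$, $\chi(y)=0$ and $u\le t$, Dynkin's formula gives
\[
P_u^D(\chi s)(y)\le\|s\|_\infty E_y\chi(X_{u\wedge\tau_D})
\le C'E_y[t\wedge\tau_D]=C'G_D(1-P^D_t1)(y),
\]
where $C'=\|s\|_\infty\|L\chi\|_\infty$. Consequently,
\begin{align*}
\mu_t^h(\chi)&=\lim_{y\to z}m_y\big(t^{-1}(\chi s-P_t^D(\chi s))\big)
=\lim_{y\to z}\frac1{t\,s(y)}\int_0^tP_u^D(\chi s)(y)\,du\\
&\le C'\int_Dh\,(1-P_t^D1)\,dx .
\end{align*}
The last integral tends to $0$ as $t\to0$, while the mass of $\mu^h_t$ tends to $1$.
\end{proof}

We can now describe the Martin boundary.

\begin{thm}\label{martin}
Let $D$ be a bounded open set.

{\rm(i)} The map $y\mapsto M_D(x,y)\,dx$ is continuous from $\overline D$ onto $D^*$.

{\rm(ii)} For $z\in\partial D$, the kernel $M_D(\cdot,z)$ is harmonic with respect to $X^D$ if and only if $z$ is accessible.

{\rm(iii)} The kernels at two distinct points of $\overline D$ are not proportional, except possibly when both are inaccessible boundary points.

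{\rm(iv)} If $D$ is Lipschitz, or if $a$ and $1/a$ are bounded, then the map in {\rm(i)} is a homeomorphism. The Martin boundary is then $\partial D$.
\end{thm}

\begin{proof}
Part (i) follows from Theorem \ref{kernel} and compactness. Part (ii) follows from \eqref{LM}, since $\kappa(z)=0$ exactly when $z$ is accessible.

The distribution $-LM_D(\cdot,y)$ in $D$ is $\delta_y/s(y)$ for $y\in D$. It is zero for accessible $y$, and a positive multiple of $j_y$ for inaccessible $y$. Kernels at accessible points have integral $1$ and determine the point, by Lemma \ref{access}. This proves (iii).

For (iv), suppose first that $D$ is Lipschitz, so that it contains a truncated cone at each $z\in\partial D$. By scaling, $s(y)\ge s_{B_1}(0)\operatorname{dist}(y,\partial D)^\alpha$. Each small dyadic piece of the cone therefore contributes at least a fixed positive amount to $\int sj_z$, and $z$ is accessible.

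Suppose instead that $a$ and $1/a$ are bounded, and let $z\ne z'$ be boundary points. Then $j_z$ is essentially unbounded in $D$ near $z$, whereas $j_{z'}$ is bounded there. So they are not proportional. In both cases the map in (i) is injective.
\end{proof}

\section{Integral Representations of Positive Harmonic Functions}

We first treat the killed process. The set $D$ is again an arbitrary bounded open set.

\begin{thm}\label{rep}
Let $h$ be superharmonic with respect to $X^D$, with $-Lh=\lambda$. There is a unique finite measure $\mu$ on $\partial_aD$ such that
\[
h(x)=\int_DG_D(x,y)\,\lambda(dy)+\int_{\partial_aD}M_D(x,z)\,\mu(dz)\quad\text{for a.e. }x\in D .
\]
For every finite measure $\mu$ on $\partial_aD$, the second integral is harmonic with respect to $X^D$. Each $M_D(\cdot,z)$ with $z\in\partial_aD$ is minimal harmonic. Thus the minimal Martin boundary is $\partial_aD$.
\end{thm}

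\begin{proof}
Existence follows from Lemma \ref{exist} and Theorem \ref{kernel}. Let $h_0=\int M_D(\cdot,z)\mu(dz)$. It is harmonic by Fubini's theorem, and
\[
\mu_t^{h_0}=\int\mu_t^{M_D(\cdot,z)}\mu(dz).
\]
By Lemma \ref{access} and dominated convergence, $\mu_t^{h_0}\to\mu$ weakly. Hence $h_0=h-G_D\lambda$ determines $\mu$.

If $g$ is harmonic and $0\le g\le M_D(\cdot,z)$, the measures representing $g$ and $M_D(\cdot,z)-g$ add up to $\delta_z$. So $g$ is a multiple of $M_D(\cdot,z)$.
\end{proof}

For the whole process we obtain the following.

\begin{thm}
Let $f\ge0$ be locally integrable on $\RR^n$. Suppose that $fL\varphi$ is integrable, with integral zero, for every $\varphi\in C_c^\infty(D)$. Then there is a unique finite measure $\mu$ on $\partial_aD$ such that
\[
f(x)=\int_{D^c}K_D(x,z)f(z)\,dz+\int_{\partial_aD}M_D(x,z)\,\mu(dz)\quad\text{for a.e. }x\in D .
\]
\end{thm}

\begin{proof}
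For $z\notin D$ we have $L\varphi(z)=\int\varphi j_z$. Hence $f1_D$ is superharmonic with respect to $X^D$, and $\lambda$ has density $\int_{D^c}f(z)j_z(\cdot)\,dz$. Apply Theorem \ref{rep}.
\end{proof}

\section{The Rotationally Invariant Case}

In this section $a$ is constant, and constants may depend on $n$ and $\alpha$. We rescale time when convenient.

For an open set $D$, let $\mathcal H(D)$ be the class of finite Borel functions $u\ge0$ on $\RR^n$ that vanish on $B_1\setminus D$, are positive on $D\cap B_1$, and satisfy $u(x)=E_xu(X_{\tau_{D\cap B_1}})$ there. Put $\Lambda(u)=\int_{|y|\ge1/2}u(y)|y|^{-n-\alpha}dy$. We use the following factorization from \cite[Lemma 7]{BKK}: for $u\in\mathcal H(D)$,
\begin{equation}\label{bkk}
c\Lambda(u)s_{D\cap B_1}\le u\le C\Lambda(u)s_{D\cap B_1}\ \text{ on }B_{1/2},
\qquad u\le C\Lambda(u)\ \text{ on }B_{3/4},
\end{equation}
with constants independent of $D$.

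\begin{defn}
An exponent $\gamma>0$ is \emph{admissible} if there is $C=C(n,\alpha,\gamma)$ such that
\begin{equation}\label{bhp}
\frac{u(x)v(y)}{u(y)v(x)}\le1+Cr^\gamma,\qquad x,y\in D\cap B_r,\quad r\le1/2,
\end{equation}
for every open set $D$ and all $u,v\in\mathcal H(D)$. The supremum of the admissible exponents is denoted by $\gamma^*(n,\alpha)$.
\end{defn}

For $\alpha<1$ we get an explicit exponent from a weighted inequality. Its proof uses the Mellin transform, as for the Hardy inequalities in \cite{Y}. In the next two lemmas $L=-(-\Delta)^{\alpha/2}$ and $\mathcal E$ is its Dirichlet form. We fix $\alpha<b<1$, allow constants to depend on $b$, and put $W(x)=|x|^{\alpha-n-2b}$.

\begin{lemma}\label{carleman}
If $g\in H^{\alpha/2}(\RR^n)$ is real, has compact support in $\RR^n\setminus\{0\}$, and satisfies $\int gj=0$, then
\[
\mathcal E(g,Wg)\ge c\int g^2|x|^{-n-2b}dx .
\]
\end{lemma}

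\begin{proof}
Let $\varrho(\zeta)=\Gamma(\zeta+\alpha/2)/\Gamma(\zeta)$. For a spherical harmonic $H$ of degree $k$ and $-n<\operatorname{Re}\beta<\alpha$, we have (see \cite{DKK})
\begin{gather*}
(-\Delta)^{\alpha/2}\big(|x|^\beta H(x/|x|)\big)=\sigma_k(\beta)|x|^{\beta-\alpha}H(x/|x|),\\
\sigma_k(\beta)=2^\alpha\varrho\Big(\frac{k-\beta}2\Big)\varrho\Big(\frac{n+k+\beta-\alpha}2\Big).
\end{gather*}
By density and orthogonality, it suffices to treat $g=g_0(|x|)H(x/|x|)$ with $g_0\in C_c^\infty(0,\infty)$ and $\int H^2=1$. The function $\hat g(\beta)=\int_0^\infty g_0(r)r^{-\beta-1}dr$ is entire and decreases rapidly in vertical strips.

Write $g$ as an inverse Mellin integral on $\operatorname{Re}\beta=0$, apply $(-\Delta)^{\alpha/2}$, and move the contour to $\operatorname{Re}\beta=b$. The only pole of $\sigma_k$ in between occurs for $k=0$, at $\beta=\alpha$. It is cancelled, because $\int gj=0$ then means $\hat g(\alpha)=0$. Plancherel's theorem gives
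\begin{align*}
\mathcal E(g,Wg)&=\frac1{2\pi}\int\operatorname{Re}\sigma_k(b+i\xi)\,|\hat g(b+i\xi)|^2d\xi,\\
\int g^2|x|^{-n-2b}dx&=\frac1{2\pi}\int|\hat g(b+i\xi)|^2d\xi .
\end{align*}

It remains to bound $\operatorname{Re}\sigma_k(\beta)$ below for $\beta=b+i\xi$, and we may take $\xi\ge0$. For $\operatorname{Re}\zeta>0$,
\[
\arg\varrho(\zeta)=\sum_{m\ge0}\big(\arg(\zeta+m)-\arg(\zeta+m+\alpha/2)\big).
\]
Comparison with a telescoping sum shows that this lies between $0$ and $\arg\zeta$. So the last factor of $\sigma_k$ has argument in $[0,\pi/2)$. For $k\ge1$, the factor $\varrho((k-\beta)/2)$ has argument in $(-\pi/2,0]$, since $b<1$. For $k=0$, write
\[
\varrho(-\beta/2)=\frac\beta{\beta-\alpha}\,\varrho(1-\beta/2).
\]
Since $2-b>b$, we have $-\arg\beta\le\arg\varrho(1-\beta/2)\le0$. Hence $\varrho(-\beta/2)$ has argument in $[-\arg(\beta-\alpha),0]\subset(-\pi/2,0]$.

Thus $\operatorname{Re}\sigma_k(\beta)>0$ in all cases. By Stirling's formula, $\varrho(\zeta)\sim\zeta^{\alpha/2}$, so $\operatorname{Re}\sigma_k(\beta)\to\infty$ as $k+\xi\to\infty$. The infimum is therefore positive.
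\end{proof}

\begin{lemma}\label{decay}
Let $U\subset B_1$ be open, and let $f$ be Borel with $|f|\le1$ and $|f(x)-f(0)|\le|x|$. There is a number $\ell$ such that
\[
|G_Uf-\ell s_U|\le Cr^{b-\alpha}s_U\quad\text{on }B_{r/2},\qquad 0<r\le1 .
\]
\end{lemma}

\begin{proof}
Let $U_\delta=U\setminus\overline{B_\delta}$. Choose $\ell=\ell_\delta\in[-1,1]$ so that $w=G_{U_\delta}(f-\ell)$ satisfies
\begin{equation}\label{mean}
f(0)-\ell+\int wj=0 .
\end{equation}
All constants below are independent of $\delta$ and $U$.

Fix $\varphi\in C_c^\infty(B_3\setminus\overline{B_2})$ with $\int\varphi j=1$. Put $\lambda=f(0)-\ell$ and $g=w+\lambda\varphi$, so that $\int gj=0$. The function $Ww$ belongs to the Dirichlet space of $U_\delta$. Therefore
\[
\mathcal E(g,Wg)=\int(f-\ell-\lambda L\varphi)Ww\,dx-\lambda\int g\,L(W\varphi)\,dx .
\]
The last term is bounded. Since $L\varphi(0)=1$, we have $|f-\ell-\lambda L\varphi|\le C|x|$. Let $J=\int w^2|x|^{-n-2b}dx$. Lemma \ref{carleman} and the Cauchy--Schwarz inequality give $J\le C+CJ^{1/2}$, so $J\le C$.

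Another application of the Cauchy--Schwarz inequality gives, for $r>0$,
\[
\int_{B_r}|w|\le Cr^{n+b},\qquad\int_{B_r}|w|j\le Cr^{b-\alpha},\qquad
\int_{|y|\ge r}\frac{|w(y)|j(y)}{|y|}\,dy\le Cr^{b-\alpha-1}.
\]
By \eqref{mean}, $T_{4r}w(0)=-\int_{B_{4r}}wj$. Since $|\nabla j(y)|\le Cj(y)/|y|$, it follows that $|T_{4r}w|\le Cr^{b-\alpha}$ on $B_{3r}$ for $r\le1$. Lemma \ref{local}(i) with $t=\epsilon r^\alpha$ now gives
\[
\sup_{B_{2r}}|w|\le C_\epsilon r^b+C\epsilon\sup_{B_{4r}}|w| .
\]
For $r\ge1$ this inequality is trivial. The quantity $\sup_rr^{-b}\sup_{B_r}|w|$ is finite, because $w=0$ on $B_\delta$. Taking $\epsilon$ small shows that it is at most $C$.

Thus $Y_w(r)\le Cr^{b-\alpha}$ for $r\le1$, and \eqref{upper} gives $|w|\le Cr^{b-\alpha}s_U$ on $B_{r/2}$. Let $\delta\to0$ along a sequence on which $\ell_\delta$ converges. Points are polar, so the result follows for $x\ne0$. If $0\in U$, it extends to $x=0$ by interior continuity.
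\end{proof}

\begin{thm}\label{exponent}
There is $c_n>0$, depending only on $n$, such that for every $0<\alpha<2$,
\[
\max\{1-\alpha,\ c_n(2-\alpha)\}\le\gamma^*(n,\alpha)\le2-\alpha
\qquad\text{and}\qquad\gamma^*(n,\alpha)<1 .
\]
\end{thm}

\begin{proof}
For the lower bounds, replace $D$ by $D\cap B_1$ and normalize $u\in\mathcal H(D)$ by $\Lambda(u)=1$. By \eqref{bkk}, it suffices to bound the oscillation of $u/s_U$ on $D\cap B_r$ by $Cr^\gamma$ for small $r$. Here $U$ may be $D$ or $D\cap B_{1/2}$.

\emph{The bound $c_n(2-\alpha)$ for $\alpha\ge1/2$.} The function $w=u1_{B_{1/2}}$ is a solution in $B_{1/4}$, with
\[
T_rw(x)=\int_{|y|\ge r}u(y)j(y-x)\,dy,\qquad r\le1/4 .
\]
By \eqref{bkk} and the smoothness of $j$, the function $w/C$ satisfies the hypotheses of Lemma \ref{core} with $R=1/16$. Apply that lemma with $a=1$, $p=2$ and $\alpha_0=1/2$. For $\alpha<1/2$, the bound will follow from the next one.

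\emph{The bound $1-\alpha$.} Let $\alpha<1$ and $U=D\cap B_{1/2}$. Take $\chi\in C_c^\infty(B_{1/3})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$. In $U$, the function $u$ is smooth and $Lu=0$. So $-L(\chi u)=F$ in $U$, where
\[
F(x)=\int u(y)(\chi(x)-\chi(y))j(y-x)\,dy .
\]
Since $\alpha<1$, \eqref{bkk} gives $|F|\le C$ and $|F(x)-F(0)|\le C|x|$ on $B_{1/2}$. By \eqref{escape}, $s_D\le Cs_U$ on $B_{1/3}$, and hence $\chi u\le Cs_U$.

Apply Dynkin's formula in relatively compact open sets $U_k\uparrow U$. The boundary term satisfies
\[
E_x(\chi u)(X_{\tau_{U_k}})\le CE_x[\tau_U-\tau_{U_k}]\to0,
\]
so $\chi u=G_UF$. Lemma \ref{decay} shows that $b-\alpha$ is admissible for every $b\in(\alpha,1)$.

\emph{The bound $2-\alpha$ for $\alpha>1$.} Let $D=B_1\setminus\{x_n=0\}$ and $x=e_n/2$, and let a bar denote reflection in $\{x_n=0\}$. By the strong Markov property and symmetry, $G_{B_1}(x,y)-G_D(x,y)$ is unchanged when $x$ is replaced by $\bar x$. Riesz's formula \cite{BGR} states that
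\[
G_{B_1}(x,y)=c|x-y|^{\alpha-n}\int_0^{(1-|x|^2)(1-|y|^2)/|x-y|^2}\frac{t^{\alpha/2-1}}{(1+t)^{n/2}}\,dt .
\]
It follows that $G_D(x,te_n)-G_D(\bar x,te_n)\ge ct$ for small $t>0$.

The one-dimensional process killed at $0$ has Green function (see \cite{BZ})
\[
c\big(|t|^{\alpha-1}+|t'|^{\alpha-1}-|t-t'|^{\alpha-1}\big)\le2c|t|^{\alpha-1}.
\]
Integrating over $|t'|<1$ gives $s_D(te_n)\le Ct^{\alpha-1}$. By \eqref{bkk} in $B_{1/4}$, also $G_D(\bar x,te_n)\le Ct^{\alpha-1}$. Hence $G_D(x,\cdot)/G_D(\bar x,\cdot)$ is at least $1+ct^{2-\alpha}$ at $te_n$, and at most $1$ at $-te_n$. After rescaling, this gives $\gamma^*\le2-\alpha$. For $\alpha\le1$, that bound follows from the next one.

\emph{The bound $\gamma^*<1$.} Normalize $j(y)=|y|^{-n-\alpha}$, and let a bar now denote reflection in $\{x_1=0\}$. For $K$ large and $\eta$ small, put $r_k=K^{-k}$ and $B^k=B(r_ke_1,\eta r_k)$, $k\ge0$. Let $D$ be the union of these balls and their reflections. Put
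\[
u=G_D1_{B^0},\qquad\bar u(x)=u(\bar x),\qquad w=u-\bar u,\qquad v=u+\bar u .
\]
Then $w\ge0$ on $\{x_1>0\}$. To see this, write $X$ as a subordinated Brownian motion and reflect the Brownian path when it first hits $\{x_1=0\}$. The paths that have hit the hyperplane cancel.

By the L\'evy system formula, $w=G_{B^k}F$ on $B^k$, where
\[
F(x)=1_{\{k=0\}}+\sum_{i\ne k}\int_{B^i}w(y)\big(j(x-y)-j(x-\bar y)\big)dy-\int_{B^k}w(y)j(x-\bar y)\,dy .
\]
The same formula holds for $v$, with both terms involving $j(x-\bar y)$ added instead of subtracted. Set
\[
\beta=2\eta^{n+\alpha}\int s_{B_1},\qquad
A_k=2r_k^{-n-\alpha}\int_{B^k}w,\qquad V_k=2r_k^{-n-\alpha}\int_{B^k}v .
\]
For $x\in B^k$ and $y\in B^i$, we have $j(x-y)\ge j(x-\bar y)$. If $i<k$, then
\[
j(x-y)-j(x-\bar y)\ge2(1-\delta)(n+\alpha)r_kr_i^{-n-\alpha-1},
\]
where $\delta\to0$ as $K\to\infty$ and $\eta\to0$. Integrating over $B^k$, we find
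\begin{align*}
A_k&\ge\beta\Big(1_{\{k=0\}}+(1-\delta)(n+\alpha)\sum_{i<k}\frac{r_k}{r_i}A_i-\frac{A_k}2\Big),\\
V_k&\le\beta\Big(1+(1+\delta)\sum_{i<k}V_i+2\sum_{i\ge k}K^{-2(i-k)}V_i\Big).
\end{align*}
Since $n+\alpha>2$, we can fix $K\ge2$ and $\eta$ so that $\delta\le1/4$, $\beta\le1/48$ and $(1-\delta)(n+\alpha)\ge2+\beta$. The first inequality gives $A_0>0$ and $A_k/r_k\ge2\beta\sum_{i<k}A_i/r_i$. Hence $A_k\ge cr_k(1+2\beta)^k$.

For the second inequality, first keep only finitely many pairs of balls, and put $V^*=\max_kV_k(1+3\beta/2)^{-k}$. Then $V^*\le\beta+(\frac56+4\beta)V^*$, so $V^*\le12\beta$. By monotone convergence this bound holds for $D$ itself. Thus
\[
\frac{A_k}{V_k}\ge cr_k\Big(\frac{1+2\beta}{1+3\beta/2}\Big)^k=cr_k^{\gamma_0}\quad\text{for some }\gamma_0<1 .
\]
So $u/\bar u\ge1+cr_k^{\gamma_0}$ at some point of $B^k$, and $u/\bar u\le1$ at the reflected point. Rescaling $B_{1/2}$ to $B_1$ gives $\gamma^*\le\gamma_0$.
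\end{proof}

We finish with the consequence for the Martin kernel in its usual normalization.

\begin{corollary}
Let $\gamma<\gamma^*(n,\alpha)$ be positive, let $D$ be a bounded open set, and let $x,x_0\in D$. The function $M(y)=G_D(x,y)/G_D(x_0,y)$ extends continuously to $\overline D\setminus\{x,x_0\}$. With $R=\min\{|x-y|,|x_0-y|\}$,
\[
\left|\frac{M(y')}{M(y)}-1\right|\le C(n,\alpha,\gamma)\Big(\frac{|y-y'|}R\Big)^\gamma
\quad\text{whenever }|y-y'|<R/4 .
\]
No such estimate holds for all $D$ if $\gamma>2-\alpha$ or $\gamma\ge1$.
\end{corollary}

\begin{proof}
Apply \eqref{bhp} to $G_D(x,\cdot)$ and $G_D(x_0,\cdot)$ in $B(y,R/2)$. The two examples above consist of Green functions or their integrals over fixed balls, and this gives the last assertion.
\end{proof}

\section{Limits to Further Extensions}

Theorem \ref{martin}(iv) does not extend to all nondegenerate symmetric stable processes. Let $X=(X^1,X^2)$ have independent one-dimensional symmetric $\alpha$-stable coordinates. Every jump of $X$ is horizontal or vertical. For $0<\eta\le1/6$ put
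\[
\Gamma=\{|x_1-x_2|<\eta x_2,\ x_2<2\},\qquad
\Delta=\{|x_1-3|<x_2<3/2\},
\]
and let $D=\Gamma\cup\Delta\cup\big((1,5)\times(1,3)\big)$. This is a simple polygon, hence a Lipschitz domain. Two of its vertices are $0$ and $z=(3,0)$. Fix $\varphi_0\in C_c(D)$ with $\varphi_0\ge0$ and $\varphi_0\ge1$ on $[2,4]\times[3/2,5/2]$. We normalize the Martin kernel by $v=G_D\varphi_0$.

\begin{thm}
For each $\alpha\in(0,2)$ there is $\eta>0$ with the following property. If $\varphi\in C_c(D)$ and $G_D\varphi(y)/v(y)\to\ell$ as $y\to z$, then $G_D\varphi(t,t)/v(t,t)\to\ell$ as $t\downarrow0$. Consequently, the identity map of $D$ does not extend to a homeomorphism from $\overline D$ onto the Martin compactification.
\end{thm}

\begin{proof}
We first bound $v$ from below. It is bounded below on $[5/2,7/2]\times[7/4,9/4]$. For $y\in\Delta$ near $z$, consider a vertical jump into this rectangle from the largest ball in $D$ centered at $y$. The L\'evy system formula gives $v(y)\ge c\operatorname{dist}(y,\partial D)^\alpha$.

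From $B((t,t),\eta t/4)\subset\Gamma$, horizontal jumps into $\{|y_1-3|<t/4\}$ occur at rate at least $ct$. They land at distance at least $ct$ from $\partial D$. Hence
\begin{equation}\label{vlow}
v(t,t)\ge c_\eta t^{1+2\alpha}\quad\text{for small }t .
\end{equation}

Next we show that the process is unlikely to climb $\Gamma$. Start at $x\in\Gamma$ with $x_2=r\le1/8$, and let $V=\Gamma\cap\{y_2<2r\}$. Any jump of $X^1$ larger than $4\eta r$ leaves $V$, so $E_x\tau_V\le C(\eta r)^\alpha$.

On the event $\{X_{\tau_V}\in\Gamma\}$, all jumps of $X^2$ up to and including time $\tau_V$ have size at most $6\eta r$, and $2r\le X^2_{\tau_V}\le3r$. Removing the larger jumps from $X^2$ leaves a martingale with variance rate $C(\eta r)^{2-\alpha}$. Chebyshev's inequality gives
\[
P_x(X_{\tau_V}\in\Gamma)\le Cr^{-2}(\eta r)^{2-\alpha}E_x\tau_V\le C\eta^2 .
\]
Fix $\eta$ with $C\eta^2\le3^{-5}$. Let $U=\Gamma\cap\{y_2<h\}$, where $h\le1/4$. Applying the strong Markov property $\lfloor\log_3(h/t)\rfloor$ times, we get
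\begin{equation}\label{climb}
P_{(t,t)}(X_{\tau_U}\in\Gamma)\le(3t/h)^5,\qquad t<h .
\end{equation}

Put $w=G_D\varphi-\ell v$ and let $\epsilon>0$. Choose $h$ so small that $|w|\le\epsilon v$ on $\Delta\cap\{y_2\le h\}$, and that $\varphi$ and $\varphi_0$ vanish on $U$. If $X_{\tau_U}\in D$, then $X_{\tau_U}$ lies in $\Gamma$ or in $\Delta\cap\{y_2\le h\}$. Both $w$ and $v$ have the mean value property in $U$, so \eqref{climb} gives
\[
|w(t,t)|\le\epsilon\,v(t,t)+\|w\|_\infty(3t/h)^5 .
\]
Since $1+2\alpha<5$, \eqref{vlow} shows that $w(t,t)/v(t,t)\to0$.

Thus either some ratio $G_D\varphi/v$ has no limit at $z$, or the points $(t,t)$ converge to the Martin boundary point attached to $z$. Each alternative rules out the homeomorphism.
\end{proof}

\end{document}
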